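\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=2cm,bottom=2.5cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true, allcolors=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}

\DeclareMathOperator{\val}{val}
\newcommand{\an}{\mathrm{an}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}

\title{\textbf{A short proof that tropical invariants determine trees of polynomials and skeleta of superelliptic curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Helminck showed that the tree of a separable polynomial $f(x)$ over a non-archimedean field is determined by finitely many tropical invariants. In this paper we deduce this theorem, in one paragraph, from the fact that a nonzero real polynomial has no more roots than its degree. We observe that the converse holds for the Newton polygons of the invariants, but not for the individual invariants. By a separate argument we show that graphs with trivial weights already suffice, which Helminck left open. Finally, we recover his theorem on the reduction type of $y^{n}=f(x)$ by a direct calculation on disks and annuli.
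\end{abstract}

\section{Introduction}

Let $K$ be a complete algebraically closed non-archimedean field. The reduction type of an elliptic curve $y^{2}=f(x)$ over $K$ can be read off from the valuation of its $j$-invariant, so there is no need to solve the cubic $f(x)$. Helminck \cite{Hel} extended this principle to the curves $y^{n}=f(x)$, where $f(x)$ is separable of any degree $d$.

The roots $\alpha_{1},\dots,\alpha_{d}$ of $f(x)$ span a tree, which records the numbers $\val(\alpha_{i}-\alpha_{j})$ up to a relabeling of the roots. The problem is to find this tree from the coefficients of $f(x)$. To every weight $k$ on the edges of the complete graph on $d$ vertices, Helminck attaches a polynomial $F_{k,f}$ whose coefficients are symmetric in the $\alpha_{i}$. The valuations of these coefficients are the \emph{tropical invariants} of $f(x)$, and their lower convex hull is the Newton polygon $\mathcal{N}_{k}(f)$. Our goal is a short proof of his main theorem, in the following form.

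\begin{theorem}\label{MainThm1}
For every $d\geq2$ there is an explicit finite set of weights $W_{d}$ such that the following are equivalent for separable polynomials $f,g\in K[x]$ of degree $d$:
\begin{enumerate}
\item The trees of $f$ and $g$ are isomorphic.
\item $\mathcal{N}_{k}(f)=\mathcal{N}_{k}(g)$ for every weight $k$.
\item $\mathcal{N}_{k}(f)=\mathcal{N}_{k}(g)$ for every $k\in W_{d}$.
\end{enumerate}
In particular, the finitely many tropical invariants attached to $W_{d}$ determine the tree.
\end{theorem}

In \cite[Theorem 1.1]{Hel} the equivalence is stated with equality of the tropical invariants in place of equality of the polygons. The implication that is proved and used there goes from the invariants to the tree, and it is the last sentence above. The opposite implication has to be read as a statement about polygons. For the individual invariants it is false, see Example \ref{Counterexample} and Remark \ref{NoRepair}.

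The second main theorem of \cite{Hel} follows once the skeleton is written down in terms of the tree.

\begin{theorem}\label{MainThm2}
Let $f\in K[x]$ be separable, let $n\geq2$ be invertible in the residue field and let $X_{n}$ be the smooth proper curve given by $y^{n}=f(x)$. Then $n$ and the tropical invariants of $f$ determine the minimal weighted metric graph of $X_{n}$.
\end{theorem}

The weights in $W_{d}$ are large. Whether one can do with trivial weights, that is, with $k$ taking values in $\{0,1\}$, is left open at the end of \cite[Section 2.2]{Hel}. We show that one can. This result is not used in the proofs of the first two theorems.

\begin{theorem}\label{MainThm3}
Theorem \ref{MainThm1} remains true if $W_{d}$ is replaced by the set of trivially weighted disjoint unions of complete graphs, one for each partition of $d$.
\end{theorem}

The paper is organized as follows. We recall the definitions in Sections \ref{SectionTrees} and \ref{SectionInvariants}, and we prove Theorem \ref{MainThm1} in Section \ref{SectionProof}. Trivial weights are treated in Section \ref{SectionTrivial} and superelliptic curves in Section \ref{SectionCurves}.

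\subsection{Connections to earlier work}

The proof in \cite[Section 2.3]{Hel} follows the tree from one branch height to the next. It builds a weight for each truncated tree by a recursion, bounds the slopes of the resulting Newton polygon and analyzes when the bound is attained. Cowland Kellock \cite{CK} proves a version over discretely valued fields by an induction that starts at the deepest clusters, using one symmetric rational function for each weighted graph in a suitable list. Both approaches give explicit criteria in low degree, which we do not attempt here.

The closest work to ours concerns a group $G$ permuting the coordinates of $\mathbf{R}^{N}$, and the separation of its orbits by the functions $v\mapsto\max_{\sigma\in G}\langle k,\sigma v\rangle$. Cahill, Iverson, Mixon and Packer \cite[Corollary 13 and Lemma 14]{CIMP} show that a generic $k$ separates two given orbits. A semialgebraic dimension count then shows that $2N$ generic vectors separate all orbits, and Kubo \cite[Corollary 4.4]{Kubo} deduces a version with $2N+1$ nonnegative integer vectors. Derksen \cite[Theorem 1.3]{Der} gives an explicit separating family, consisting of $N$ invariants that sort the coordinates and $N!/|G|$ further invariants. In our setting these maxima are given by extreme slopes of the $\mathcal{N}_{k}(f)$, so the results of Kubo and Derksen also lead to Theorem \ref{MainThm1}.

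We use none of these results, but like them we ignore the tree structure and treat the question as one about orbits. Our argument needs no induction, no dimension theory and no comparison of the sizes of the coordinates. Its tool is classical: one multiplies the conjugates of a linear form, as in a Galois resolvent \cite{Noe}, and takes the coefficients of the form on the curve $(1,t,t^{2},\dots)$, as one does to find a separating linear form in computer algebra \cite{Rou}. We apply this to the valuations of the $\alpha_{i}-\alpha_{j}$.

The proof of Theorem \ref{MainThm3} uses an edge-weighted form of Stanley's Tutte symmetric function \cite{Sta}. The idea of recovering a recursively built graph by factoring such a function is taken from Tsujie's work on trivially perfect graphs \cite{Tsu}, where the irreducibility statement goes back to Cho and van Willigenburg \cite{CvW}. We know of no earlier proof of Theorem \ref{MainThm3}.

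The description of the skeleton in Section \ref{SectionCurves} is known, see \cite{BW}, \cite{BH} and \cite[Section 3]{Hel}, and the language of clusters is that of \cite{DDMM}. We include a proof, by the standard local calculation for Kummer coverings, to keep the paper self-contained. It does not use the simultaneous semistable reduction theorem or the slope formula, on which the proof in \cite{Hel} rests.

\subsection{Notation and conventions}

\begin{itemize}
\item $K$ is algebraically closed and complete for a nontrivial valuation $\val:K\to\mathbf{R}\cup\{\infty\}$, with residue field $\widetilde{K}$. The proofs of Theorems \ref{MainThm1} and \ref{MainThm3} work over any valued field that contains the roots.
\item We fix $d\geq2$, since there is nothing to prove for $d=1$. We write $E$ for the set of two-element subsets $ij=\{i,j\}$ of $\{1,\dots,d\}$ and $N=\binom{d}{2}$ for its size. The group $S_{d}$ acts on $E$.
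\item The Newton polygon of a monic polynomial $F=\sum c_{i}x^{i}$ with $c_{0}\neq0$ is the lower convex hull of the points $(i,\val(c_{i}))$. Its segment of slope $-s$ has horizontal length equal to the number of roots of valuation $s$, counted with multiplicity \cite[Chapter II, Proposition 6.3]{Neu}. The polygon and the multiset of valuations of the roots thus determine each other.
\end{itemize}

\section{Trees and tropical invariants}

In this section we recall the objects defined in \cite[Sections 2.1 and 2.2]{Hel} and we prove Theorems \ref{MainThm1} and \ref{MainThm3}.

\subsection{The tree of a polynomial}\label{SectionTrees}

Let $f\in K[x]$ be separable with roots $\alpha_{1},\dots,\alpha_{d}$. Define $D_{f}:E\to\mathbf{R}$ by $D_{f}(ij)=\val(\alpha_{i}-\alpha_{j})$.

\begin{mydef}\textbf{[Trees]}
The tree, or marked tree filtration, of $f$ is the family of equivalence relations $(\sim_{c})_{c\in\mathbf{R}}$ on its roots, where $\alpha_{i}\sim_{c}\alpha_{j}$ means that $\val(\alpha_{i}-\alpha_{j})\geq c$. An isomorphism of trees is a bijection between the sets of roots that identifies the relations $\sim_{c}$ for every $c$.
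\end{mydef}

Since $D_{f}(ij)$ is the largest $c$ with $\alpha_{i}\sim_{c}\alpha_{j}$, the trees of $f$ and $g$ are isomorphic exactly when $D_{g}=D_{f}\circ\sigma$ for some $\sigma\in S_{d}$.

\subsection{The invariants}\label{SectionInvariants}

A \emph{weight} is a function $k:E\to\mathbf{Z}_{\geq0}$. In \cite{Hel} this is called an edge-weighted graph, the graph being the support of $k$. We put
\begin{equation}
I_{k}=\prod_{ij\in E}(z_{i}-z_{j})^{2k(ij)}\in\mathbf{Z}[z_{1},\dots,z_{d}],\qquad F_{k}=\prod_{J\in S_{d}\cdot I_{k}}(x-J).
\end{equation}
Let $F_{k,f}\in K[x]$ be obtained by substituting $\alpha_{i}$ for $z_{i}$. Its coefficients are symmetric in the roots, so they are integer polynomials in the coefficients of the monic multiple of $f$.

\begin{mydef}\textbf{[Tropical invariants]}
The tropical invariants of $f$ attached to $k$ are the valuations of the coefficients of $F_{k,f}$. We write $\mathcal{N}_{k}(f)$ for the Newton polygon of $F_{k,f}$.
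\end{mydef}

The valuations of the roots of $F_{k,f}$, each repeated $|\mathrm{Stab}(I_{k})|$ times, form the multiset
\begin{equation}\label{Multiset}
M_{k}(f)=\Big\{\,2\sum_{e\in E}k(e)\,D_{f}(\sigma e)\ :\ \sigma\in S_{d}\Big\}.
\end{equation}
Hence $\mathcal{N}_{k}(f)=\mathcal{N}_{k}(g)$ if and only if $M_{k}(f)=M_{k}(g)$.

\subsection{Recovering the tree}\label{SectionProof}

Number the elements of $E$ as $e_{0},\dots,e_{N-1}$ in any order and set
\begin{equation}
k_{t}(e_{r})=t^{r},\qquad W_{d}=\{k_{t}\ :\ t=1,2,\dots,N\cdot d!\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{MainThm1}]
The multiset \eqref{Multiset} does not change when the roots are relabeled, so (1) implies (2). Trivially (2) implies (3). Assume (3) and consider the real polynomials
\[
Q(T)=\sum_{r=0}^{N-1}D_{g}(e_{r})\,T^{r},\qquad P_{\sigma}(T)=\sum_{r=0}^{N-1}D_{f}(\sigma e_{r})\,T^{r}\quad(\sigma\in S_{d}).
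\]
For each $t=1,\dots,N\cdot d!$, the number $2Q(t)$ lies in $M_{k_{t}}(g)=M_{k_{t}}(f)=\{2P_{\sigma}(t):\sigma\in S_{d}\}$. The polynomial
\[
\prod_{\sigma\in S_{d}}\big(Q(T)-P_{\sigma}(T)\big)
\]
therefore has $N\cdot d!$ distinct roots. Its degree is at most $(N-1)\cdot d!$, so it is zero. Thus $Q=P_{\sigma}$ for some $\sigma$, which says that $D_{g}=D_{f}\circ\sigma$. This is (1).
\end{proof}

We now explain why the equivalence has to be stated in terms of polygons.

\begin{exa}\label{Counterexample}
Let $f_{\lambda}=x(x-1)(x-\lambda)$, and let $k$ be $1$ on one edge and $0$ on the other two. Then
\[
F_{k,f_{\lambda}}=(x-1)(x-\lambda^{2})(x-(1-\lambda)^{2}),
\]
and the coefficient of $x$ is $(\lambda^{2}-\lambda+1)^{2}$. If $\lambda^{2}-\lambda+1=0$, then $\lambda$ and $1-\lambda$ are integral with product $1$. So $D_{f_{\lambda}}=0$, and the coefficient has valuation $\infty$. If $\lambda$ is integral and its residue is not a root of $T(T-1)(T^{2}-T+1)$, then again $D_{f_{\lambda}}=0$, but the coefficient has valuation $0$. Over every $K$ there are thus polynomials with the same tree and different tropical invariants.
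\end{exa}

\begin{rem}\label{NoRepair}
No other choice of invariants avoids this. Suppose that the valuation of a nonzero symmetric polynomial $c(\alpha_{1},\dots,\alpha_{d})$ over $K$ depends only on the tree. The tree does not change under small perturbations of the roots, so if $c$ vanished at a tuple of distinct points, it would vanish on a polydisk. This is impossible. By the Nullstellensatz and symmetry, $c$ is then a constant times a power of $\prod_{i<j}(\alpha_{i}-\alpha_{j})$. Its valuation only detects $\sum_{e}D_{f}(e)$, which does not determine the tree for $d\geq3$.
\end{rem}

\subsection{Trivial weights}\label{SectionTrivial}

Let $L$ be the fraction field of the domain of finite sums $\sum c_{a}q^{a}$, where $c_{a}\in\mathbf{Q}$, $a\in\mathbf{R}$ and $q$ is a formal variable. The symmetric polynomials over $L$ in $u_{1},\dots,u_{d}$ form a polynomial ring $L[p_{1},\dots,p_{d}]$ in the power sums $p_{r}=\sum_{i}u_{i}^{r}$. For a nonempty set $A$ with at most $d$ elements and a real function $D$ on its two-element subsets, define
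\begin{equation}
Z_{D}=\sum_{\kappa:A\to\{1,\dots,d\}}\ \prod_{i\in A}u_{\kappa(i)}\prod_{ij:\ \kappa(i)=\kappa(j)}q^{D(ij)}.
\end{equation}
Write $q^{D(ij)}=1+(q^{D(ij)}-1)$ and expand. This gives a sum over pairs $(H,\kappa)$, where $H$ is a graph with vertex set $A$ and $\kappa$ is constant on each connected component $C$ of $H$. Summing over $\kappa$ first, we find
\begin{equation}\label{PowerSums}
Z_{D}=\sum_{H}\ \prod_{e\in E(H)}(q^{D(e)}-1)\prod_{C}p_{|C|}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{MainThm3}]
Let $\lambda_{1},\dots,\lambda_{d}\geq0$ be integers with sum $d$. Let $k$ be the indicator function of the edges of a disjoint union of complete graphs of these sizes. The group $S_{d}$ permutes the maps $\kappa$ with fiber sizes $\lambda_{i}$ transitively, with stabilizers of order $\prod\lambda_{i}!$. The coefficient of $\prod u_{i}^{\lambda_{i}}$ in $Z_{D_{f}}$ is therefore
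\[
\frac{1}{\prod\lambda_{i}!}\sum_{s\in M_{k}(f)}q^{s/2}.
\]
So the polygons in the theorem determine $Z_{D_{f}}$. It remains to show that, among functions satisfying $D(ij)\geq\min\{D(il),D(lj)\}$, the polynomial $Z_{D}$ determines $D$ up to relabeling. We use induction on $m=|A|$, which is the degree of $Z_{D}$ in the $u_{i}$. The case $m=1$ is trivial.

For $m\geq2$, the coefficient of $u_{1}^{2}u_{2}\cdots u_{m-1}$ is $(m-2)!\sum_{e}q^{D(e)}$, so we know $h=\min D$. Subtracting $h$ from $D$ multiplies the coefficient of $\prod u_{i}^{\lambda_{i}}$ by $q^{-h\sum\binom{\lambda_{i}}{2}}$. We may thus assume that $h=0$. The set $A$ then splits into at least two classes $B$, with $D>0$ inside each class and $D=0$ between different classes. By the definition of $Z_{D}$,
\[
Z_{D}=\prod_{B}Z_{D|B}.
\]
Let $b=|B|$. By \eqref{PowerSums}, $Z_{D|B}$ equals $c\,p_{b}$ plus a polynomial in $p_{1},\dots,p_{b-1}$, where $c$ is the sum of $\prod_{e\in E(H)}(q^{D(e)}-1)$ over the connected graphs $H$ on $B$. Every term of this sum is positive at $q=2$, so $c\in L^{*}$. Hence $Z_{D|B}$ is irreducible in $L[p_{1},\dots,p_{d}]$. Its coefficient of $p_{1}^{b}$ is $1$, which fixes it among its scalar multiples. By unique factorization, $Z_{D}$ determines the multiset of the $Z_{D|B}$. By induction these determine the restrictions $D|B$, and therefore $D$, up to relabeling.
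\end{proof}

\section{The reduction type of superelliptic curves}\label{SectionCurves}

In this section we prove Theorem \ref{MainThm2}. We use the terminology of \cite[Sections 2 and 3]{BPR}. A \emph{semistable vertex set} of a smooth proper curve $X$ is a finite set of type-$2$ points of $X^{\an}$ whose complement is a disjoint union of open disks and finitely many open annuli. Its \emph{skeleton} is the graph with these points as vertices and with one edge for each annulus. The edge of an annulus $\{a<\val(t)<b\}$ has length $b-a$, and the weight of a vertex is the genus of its residue curve. The minimal weighted metric graph of $X$ is obtained from any skeleton by repeatedly contracting leaves of genus zero. It is therefore enough to describe one skeleton in terms of the tree of $f$.

\subsection{Constructing the skeleton}

\begin{mydef}\textbf{[Clusters]}
A cluster is an equivalence class $\fs$ of roots for some $\sim_{c}$. It is proper if $|\fs|\geq2$. The height $h_{\fs}$ of a proper cluster is the minimum of $D_{f}$ on $\fs$. Its children are the maximal clusters strictly contained in it, and $\fs$ is their parent. We put $\delta_{\fs}=\gcd(n,|\fs|)$. For proper $\fs$, we let $r_{\fs}$ be the greatest common divisor of $n$ and the sizes of the children of $\fs$.
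\end{mydef}

If $\fs$ is a proper cluster with parent $\fp$, then both $r_{\fs}$ and $r_{\fp}$ divide $\delta_{\fs}$.

\begin{prop}\label{Skeleton}
The curve $X_{n}$ has a skeleton of the following form.
\begin{enumerate}
\item Each proper cluster $\fs$ gives vertices $(\fs,i)$ for $i\in\mathbf{Z}/r_{\fs}\mathbf{Z}$. Their genus $g_{\fs}$ satisfies
\begin{equation}\label{Genus}
r_{\fs}(2g_{\fs}-2)=-n-\delta_{\fs}+\sum_{\fc\text{ child of }\fs}(n-\delta_{\fc}).
\end{equation}
\item Each proper cluster $\fs$ with a parent $\fp$ gives edges indexed by $i\in\mathbf{Z}/\delta_{\fs}\mathbf{Z}$. The $i$-th edge joins $(\fs,i\bmod r_{\fs})$ to $(\fp,i\bmod r_{\fp})$ and has length $(h_{\fs}-h_{\fp})\,\delta_{\fs}/n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\pi:X_{n}^{\an}\to\mathbf{P}^{1,\an}$ be the covering given by $x$. Its Galois group $\mu_{n}$ acts by multiplication on $y$. For a proper cluster $\fs$, let $\zeta_{\fs}$ be the type-$2$ point of the smallest closed disk containing $\fs$, and let $V$ be the set of these points. We show that $\pi^{-1}(V)$ is a semistable vertex set with the stated skeleton.

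\emph{Edges.} Remove the points of $V$ from $\mathbf{P}^{1,\an}$ one at a time, parents before children. Each remaining component $U$ is of one of the following kinds, and we choose a coordinate $t$ and an integer $m$ for it.
\begin{itemize}
\item An annulus $\{h_{\fp}<\val(x-a)<h_{\fs}\}$, one for each proper $\fs$ with a parent $\fp$, where $a\in\fs$. Take $t=x-a$ and $m=|\fs|$.
\item An open disk in the affine line containing $m\leq1$ roots. Take $t=x-a$, where $a\in U(K)$ is the root if there is one.
\item The open disk containing $\infty$. It contains no roots. Take $t=1/(x-\alpha_{1})$ and $m=-d$.
\end{itemize}
In the first two cases we write $x-\alpha_{i}=t+(a-\alpha_{i})$. The first summand is strictly larger in absolute value throughout $U$ for $m$ of the roots, and the second is strictly larger for all the others. In the third case we write $x-\alpha_{i}=t^{-1}(1+(\alpha_{1}-\alpha_{i})t)$. In every case $f$ is the product of a constant, of $t^{m}$ and of factors $1+\epsilon$ with $|\epsilon|<1$ on $U$. The binomial series for $(1+\epsilon)^{1/n}$ has coefficients in $\mathbf{Z}[1/n]$ and $|n|=1$, so it converges. Thus $f=t^{m}w^{n}$ for an analytic unit $w$ on $U$.

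With $z=y/w$, the covering of $U$ is the normalization of $z^{n}=t^{m}$. Put $\delta=\gcd(n,m)$. This equation splits into the $\delta$ equations $z^{n/\delta}=\xi t^{m/\delta}$ with $\xi^{\delta}=1$, which $\mu_{n}$ permutes transitively. Since $n/\delta$ and $m/\delta$ are coprime, the normalization of each is the covering $t=s^{n/\delta}$ of $U$. The preimage of a disk is therefore a disjoint union of open disks. The preimage of the annulus of $\fs$ consists of $\delta_{\fs}$ open annuli of length $(h_{\fs}-h_{\fp})\delta_{\fs}/n$.

\emph{Vertices.} Choose $a\in\fs$ and $b\in K$ with $\val(b)=h_{\fs}$. Then $\zeta_{\fs}$ is the Gauss valuation for $\tau=(x-a)/b$, with residue field $\widetilde{K}(\tau)$. After scaling $y$ by a constant, the equation $y^{n}=f$ reduces to $y^{n}=\prod_{\fc}(\tau-a_{\fc})^{|\fc|}$. Here $\fc$ runs over the children of $\fs$ and the $a_{\fc}\in\widetilde{K}$ are distinct. This equation is separable in $y$, and by Kummer theory its irreducible factors are
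\[
y^{n/r_{\fs}}=\xi\prod_{\fc}(\tau-a_{\fc})^{|\fc|/r_{\fs}},\qquad\xi^{r_{\fs}}=1.
\]
By Hensel's lemma over the completion of $K(\tau)$, the points above $\zeta_{\fs}$ correspond to these $r_{\fs}$ factors. They are of type $2$, the factors define their residue curves, and $\mu_{n}$ permutes them transitively. Each residue curve is a tame covering of the line of degree $n/r_{\fs}$. It has $\delta_{\fc}/r_{\fs}$ points above $a_{\fc}$, it has $\delta_{\fs}/r_{\fs}$ points above $\infty$, and it is unramified elsewhere. The Riemann--Hurwitz formula now gives \eqref{Genus}.

\emph{Gluing.} We have shown that $\pi^{-1}(V)$ is a semistable vertex set. By continuity, each edge over the annulus of $\fs$ joins a point above $\zeta_{\fs}$ to a point above $\zeta_{\fp}$. Choose a vertex above the point of the largest cluster and continue from parents to children, as follows. Suppose that $v_{\fp}$ has been chosen and that $\fs$ is a proper child of $\fp$. By transitivity, some edge $e_{\fs}$ over the annulus of $\fs$ ends at $v_{\fp}$. Let $v_{\fs}$ be its other endpoint. Now fix a generator $\gamma$ of $\mu_{n}$. The vertices above $\zeta_{\fs}$ are the $(\fs,i):=\gamma^{i}v_{\fs}$ with $i$ modulo $r_{\fs}$, and the edges over the annulus of $\fs$ are the $\gamma^{i}e_{\fs}$ with $i$ modulo $\delta_{\fs}$. The edge $\gamma^{i}e_{\fs}$ joins $\gamma^{i}v_{\fs}$ to $\gamma^{i}v_{\fp}$, as claimed.
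\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm2}]
By Theorem \ref{MainThm1}, the tropical invariants determine $D_{f}$ up to relabeling. They thus determine the clusters, with their sizes, heights and inclusions. Together with $n$, these give the skeleton in Proposition \ref{Skeleton}, and hence the minimal weighted metric graph.
\end{proof}

\begin{exa}
Let $n=2$ and $f=x(x-1)(x-\lambda)$ with $\val(\lambda)=\ell>0$. The proper clusters are $\{0,1,\lambda\}$ and $\{0,\lambda\}$, of heights $0$ and $\ell$. Proposition \ref{Skeleton} gives two vertices of genus zero, joined by two edges of length $\ell$. Since $j=2^{8}(\lambda^{2}-\lambda+1)^{3}/(\lambda^{2}(1-\lambda)^{2})$, this is the familiar cycle of length $2\ell=-\val(j)$.
\end{exa}

\end{document}
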